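\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=1in]{geometry}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\Lu}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{Searching for a $W'$ at Lepton Colliders\\
using the Polarization of Single $W$ Bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A heavy sequential $W'$ changes the decay distribution of the $W$ in
$e^+e^-\to W\ell\nu$ by a relative amount of order $s^{3/2}/(M_WM_{W'}^2)$.
We construct an observable for this effect and obtain its sensitivity
analytically, at tree level and leading power in $M_W^2/s$. With unpolarized
beams and leptonic $W'$ couplings alone, the statistical 95\% C.L.\ reach is
$6.0\sqrt{s}\,(\Lu/{\rm ab}^{-1})^{1/4}$. It grows linearly with the collider
energy, whereas the reach of single photons or of neutrino partons grows at most
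as its square root, up to logarithms.
\end{abstract}

\section*{INTRODUCTION}

A lepton collider can detect a $Z'$ far above its energy through fermion pair
production. A $W'$ is harder to find, because the two-body final state to which
it contributes is invisible. Some radiated particle has to tag the event, and
the choice of tag decides the reach.

Hewett proposed a photon \cite{Hew}. Godfrey, Kalyniak, Kamal and Leike
\cite{GKKL} found that $e^+e^-\to\nu\bar\nu\gamma$ probes the $W'$ of the
Sequential Standard Model (SSM) up to 5.2~TeV, for $\sqrt s=1.5$~TeV and an
integrated luminosity $\Lu=200$~fb$^{-1}$. Here we tag with a $W$ and measure
its polarization. For the same model, the resulting $\chi^2$ is proportional to
$\Lu s^2/(M_W^2M_{W'}^4)$ instead of $\Lu s/M_{W'}^4$. The reach is 27~TeV at
$\sqrt s=3$~TeV with 5~ab$^{-1}$, and 107~TeV at 10~TeV with 10~ab$^{-1}$.

The photon analysis was later completed with background cuts and binning
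\cite{PRD}. It gives 6.0~TeV at $\sqrt s=1.5$~TeV with 500~fb$^{-1}$, while
$e\gamma\to\nu q+X$, which needs quark couplings, gives 7.2~TeV
\cite{egam,Review}. Higher energies and related neutrino interactions are
treated in \cite{Multi,Jana}. Radiation of a $W$ is also known to give access to
hard charged currents \cite{Chen,Cap}. The closest work to ours is that of
Bigaran et al.\ \cite{Big}, who study a sequential $W'$ at a 10~TeV muon
collider by treating neutrinos as partons, so that the radiated $W$ is summed
over. We shall derive upper bounds on both the photon and the parton methods for
comparison.

The LHC excludes the SSM $W'$ below 6.0~TeV \cite{ATLAS}, but only if it couples
to quarks. Like the photon search, ours needs no such assumption.

Two known ideas enter. Four-fermion interactions which break $SU(2)_L$ enhance
the emission of longitudinal $W$'s \cite{DS,Bell}. Also, decay angles expose the
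interference between different $W$ helicities \cite{PRW,BFW}. Our contribution
is to combine them into a $W'$ signal linear in the enhanced amplitude, and to
calculate its significance.

\section*{BASIC PROCESS}

We consider
\begin{equation}
e^-(p_1)+e^+(p_2)\to\nu_\ell(p_3)+\ell^+(p_4)+W^-(p_5),\qquad \ell=\mu,\tau,
\end{equation}
and its CP conjugate. For a muon collider, exchange $e$ and $\mu$. The $W$ is
treated as narrow and decays to two jets, which need not be distinguished.
Fermions are massless. We set $s'=(p_3+p_4)^2$ and remove resonant $W$ pairs by
a cut such as $s'>4M_W^2$.

Our spinors obey $\an{ij}[ji]=2p_i\cdot p_j$ and $[ji]=\an{ij}^*$. For a
left-handed electron the currents are $I^\mu=\langle2|\gamma^\mu|1]$ and
$J^\mu=\langle3|\gamma^\mu|4]$. The $W$, with outgoing polarization vector
$\epsilon$, can leave the electron, either final lepton, or a triple gauge
vertex. The amplitude is $g^3\M/\sqrt2$, where $\M=\sum b_iA_i$ and
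\begin{align}
A_0&=\frac{\langle2|\slashed J(\slashed p_1-\slashed p_5)\slashed\epsilon|1]}{(p_1-p_5)^2},\quad
A_1=\frac{\langle3|\slashed\epsilon(\slashed p_3+\slashed p_5)\slashed I|4]}{(p_3+p_5)^2},\quad
A_2=-\frac{\langle3|\slashed I(\slashed p_4+\slashed p_5)\slashed\epsilon|4]}{(p_4+p_5)^2},\nonumber\\
A_3&=(I\cdot J)\,\epsilon\cdot(p_1+p_2+p_3+p_4)
-2(\epsilon\cdot I)(p_5\cdot J)+2(\epsilon\cdot J)(p_5\cdot I).
\end{align}
In the Standard Model (SM),
\begin{equation}
b_0=\frac{1}{2(s'-M_W^2)},\quad
b_1=\frac{s_W^2}{s}+\frac{g_e(s_W^2-\frac12)}{c_W^2(s-M_Z^2)},\quad
b_2=\frac{g_e}{2c_W^2(s-M_Z^2)},\quad
b_3=\frac{b_1-b_2}{s'-M_W^2},
\end{equation}
with $g_e=s_W^2-\frac12$. For a right-handed electron,
$I^\mu=\langle1|\gamma^\mu|2]$, $g_e=s_W^2$ and $b_0=0$.

When $\epsilon$ is replaced by $p_5$, the Dirac equation reduces
$(A_0,A_1,A_2,A_3)$ to $(-1,1,-1,s-s')\,I\cdot J$. The longitudinal
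polarization vector is $p_5/M_W+O(M_W/E_W)$, so its amplitude is
\begin{equation}
\M_z=\frac{R\;I\cdot J}{M_W}+O(M_W/s),\qquad R=-b_0+b_1-b_2+(s-s')b_3 .
\label{ward}
\end{equation}
The SM gives $R=O(M_Z^2/s^2)$ for both electron helicities. At fixed angles and
energy fractions, the SM $W$ is therefore transverse, up to amplitudes of
relative order $M_W/\sqrt s$.

\section*{MODELS}

Equation (\ref{ward}) separates the three models of \cite{GKKL}.

{\em Sequential Standard Model:} The $W'$ has the leptonic couplings of the $W$.
There is no $Z'$ and, as usual for this benchmark, no $W'WZ$ vertex. Only $b_0$
changes:
\begin{equation}
\Delta R=-\Delta b_0=\frac{1}{2(M_{W'}^2-s')} .
\label{dR}
\end{equation}
Nothing cancels the factor $1/M_W$ in (\ref{ward}). The model is not a complete
theory, but its contact limit is a well-defined effective interaction. In terms
of the leptonic isospin currents $j^a$ and the Higgs doublet $\Phi$, it has the
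gauge-invariant form
\begin{equation}
-\frac{g^2}{2M_{W'}^2}\left[j^a\cdot j^a
-\Big(\frac{2\Phi^\dagger\sigma^a\Phi}{v^2}\,j^a\Big)^2\right].
\end{equation}
The enhanced amplitude describes the emission of a Goldstone boson from this
vertex.

{\em Un-Unified Model:} The $W'$ and $Z'$ form a degenerate triplet. In the
contact limit $\Delta b_0=\Delta b_1-\Delta b_2$, so the enhancement cancels.

{\em Left-Right Symmetric Model:} Without mixing, the right-handed $W'$ does not
enter our process.

Our result thus concerns the SSM, which gives the highest limits in most of the
scenarios of \cite{GKKL}. It is also the only one of the three models that
cannot be tested at tree level in $e^+e^-\to\mu^+\mu^-$.

\section*{CROSS SECTIONS}

We use the inputs of \cite{GKKL}: $M_W=80.33$~GeV, $s_W^2=0.23124$ and
$\alpha=1/128$. Define
\begin{equation}
\alpha_W=\frac{\alpha}{s_W^2},\qquad
\delta=\frac{s_W^2}{2c_W^2}=0.15040,\qquad
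\kappa=\frac{s^{3/2}}{M_WM_{W'}^2}.
\end{equation}
We keep the leading power of $M_W^2/s$ and of $s/M_{W'}^2$, and write amplitudes
in units where $s=1$. With $d=b_1-b_2$, the SM then has $b_0=b_3=d/s'$. The pair
$(d,b_2)$ equals $(\frac12,\frac\delta2-\frac14)$ for a left-handed electron and
$(0,\delta)$ for a right-handed one.

{\em Amplitudes.} Choose
$\epsilon_+^\mu=\langle3|\gamma^\mu|5]/(\sqrt2\an{35})$ and
$\epsilon_-^\mu=\langle5|\gamma^\mu|4]/(\sqrt2[54])$. These are complex
conjugates up to a multiple of $p_5$, which drops out of the SM amplitude.
The Fierz identity and momentum conservation give
\begin{align}
(A_0,A_1,A_2,A_3)_+&=\frac{2\sqrt2\an{23}^2}{\an{35}}
\left(\frac{[42]}{\an{15}},\ 0,\ \frac{[12]}{\an{45}},\ [12][45]\right),\nonumber\\
(A_0,A_1,A_2,A_3)_-&=-\frac{2\sqrt2[14]^2}{[54]}
\left(\frac{\an{23}}{[51]},\ \frac{\an{12}}{[53]},\ 0,\ \an{53}\an{21}\right).
\end{align}
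The first and last entries combine through
$[42]\an{21}+[45]\an{15}=[43]\an{31}$ and
$[12]\an{23}+[51]\an{53}=[14]\an{43}$. One Schouten identity in the second line
then yields the familiar factorized form \cite{MP}
\begin{equation}
\M_+=2\sqrt2\an{23}^2H,\qquad \M_-=2\sqrt2[14]^2H^*,\qquad
H=\frac{d\an{31}\an{45}+b_2\an{34}\an{15}}{\an{21}\an{34}\an{15}\an{35}\an{45}} .
\label{mhv}
\end{equation}
For a right-handed electron, exchange $1\leftrightarrow2$. By (\ref{ward}) and
(\ref{dR}), the $W'$ adds $\M_z=\kappa\an{23}[41]$ for a left-handed electron.

Let $u_1=2p_1\cdot p_4$, $u_2=2p_2\cdot p_3$, $t_1=2p_1\cdot p_3$ and
$t_2=2p_2\cdot p_4$. After dividing out the phase of $\M_z$, we have
$\M_+=2\sqrt2u_2|H|e^{i\psi}$ and $\M_-=2\sqrt2u_1|H|e^{-i\psi}$, where
$\psi=\arg(\an{23}\an{14}H)$. The two phases are opposite. We therefore choose,
event by event, an $x$ axis along the real vector
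$\sqrt2\,{\rm Re}(e^{-i\psi}\epsilon_+)$, with $z$ along the $W$ momentum. In
this basis
\begin{equation}
\M_x=2(u_1+u_2)|H|,\qquad \M_y=\pm2i(u_1-u_2)|H|,\qquad
\M_z=\kappa\sqrt{u_1u_2}.
\label{lin}
\end{equation}
The SM $W$ is elliptically polarized, and the $W'$ tilts the major axis of the
ellipse out of the transverse plane.

{\em Phase space.} We describe an event by four variables:
\begin{itemize}
\item $\zeta=s'/s$;
\item $c=\cos^2(\theta/2)$, with $\theta$ the $e^-W$ angle in the collider frame;
\item $y=\cos^2(\theta^*/2)$, with $\theta^*$ the $\nu W$ angle in the $\ell\nu$
rest frame;
\item $\phi$, the azimuth of the $e^-$ about the $W$ axis, measured from the
neutrino.
\end{itemize}
A bar means $\bar c=1-c$, and so on. In the phase-space average $\mathbb E$ these
variables are independent. The density of $\zeta$ is $2\bar\zeta$ and the others
are uniform. The spinors can be taken as
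\begin{gather}
|1\rangle=(\sqrt c,\sqrt{\bar c}\,e^{i\phi}),\qquad
|2\rangle=(\sqrt{\bar c},-\sqrt c\,e^{i\phi}),\nonumber\\
|3\rangle=(\sqrt{\zeta y},\sqrt{\bar y}),\qquad
|4\rangle=(\sqrt{\zeta\bar y},-\sqrt y),\qquad
|5\rangle=(\bar\zeta^{1/2},0).
\end{gather}
Put $w=y\bar y$, $\eta=y-\frac12+\delta$ and
$r=2\sqrt{\zeta wc\bar c}\,\cos\phi$. Then
\begin{align}
u_1&=cy+\zeta\bar c\bar y+r, & t_1&=c\bar y+\zeta\bar cy-r,\nonumber\\
u_2&=\bar c\bar y+\zeta cy+r, & t_2&=\bar cy+\zeta c\bar y-r.
\label{inv}
\end{align}
For left- and right-handed electrons respectively, $|H|^2=N/D$ and
$|H_R|^2=N_R/D$, where
\begin{equation}
N=wc+\eta^2\zeta\bar c-\eta r,\qquad N_R=4\delta^2\zeta\bar c,\qquad
D=4\zeta\bar\zeta^2\bar cw .
\label{ND}
\end{equation}
The $x$ axis of (\ref{lin}) lies at azimuth $\pi-\psi$, which is
\begin{equation}
2\phi-\arg\Big[
\big(\sqrt{cy}+\sqrt{\zeta\bar c\bar y}\,e^{i\phi}\big)
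\big(\sqrt{\bar c\bar y}+\sqrt{\zeta cy}\,e^{i\phi}\big)
\big(\sqrt{wc}-\eta\sqrt{\zeta\bar c}\,e^{i\phi}\big)\Big].
\end{equation}

Let $\mathbf n$ be the direction of either jet in the $W$ rest frame. Let $P$ be
the degree of left-handed electron polarization, with unpolarized positrons. The
event density, relative to $\mathbb E$ and to $d\Omega_{\mathbf n}/4\pi$, is
\begin{equation}
K\big[(1+P)\rho_L+(1-P)\rho_R\big],\qquad
\rho=\tfrac32\big(|\vec\M|^2-|\mathbf n\cdot\vec\M|^2\big),
\label{dens}
\end{equation}
\begin{equation}
K=\Lu\cdot\frac1{2s}\cdot\frac14\cdot\frac{g^6}{2}\cdot\frac1{256\pi^3}
\cdot4\cdot\frac23=\frac{\Lu\alpha_W^3}{24s}.
\end{equation}
The factors after $\Lu$ are the flux, the spin average, the coupling, the
three-body volume, the four flavor and charge channels, and the hadronic
branching ratio. At first order in $\kappa$,
\begin{equation}
\Delta\rho_L=-3\M_x\M_z\,n_xn_z .
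\label{drho}
\end{equation}
This term integrates to zero over $\mathbf n$, so an analysis that sums over the
$W$ decay loses it.

\section*{$W'$ MASS DISCOVERY LIMITS}

{\em The observable.} For a non-negative function $h$ on phase space, define
\begin{equation}
T=\sum_{\rm events}\frac{h\sqrt{u_1u_2}}{(u_1+u_2)|H|}\;n_xn_z .
\label{T}
\end{equation}
This is a simplified optimal observable in the sense of \cite{AS}. It is even in
$\mathbf n$, so no jet charge is needed. Its significance is
$\chi^2=(\Delta T)^2/{\rm Var}\,T$. Here $\Delta T$ is the shift of the mean, and
the Poisson variance is the SM integral of the squared weight.

The angular averages of $n_x^2n_z^2$, $n_x^4n_z^2$ and $n_x^2n_y^2n_z^2$ are
$\frac1{15}$, $\frac1{35}$ and $\frac1{105}$. From (\ref{lin}) and (\ref{drho}),
\begin{equation}
\Delta T=-\tfrac25K\kappa(1+P)\,\mathbb E[hu_1u_2].
\label{mean}
\end{equation}
For any transverse $\vec\M$, the average of $n_x^2n_z^2\rho$ is
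$(2|\M_x|^2+3|\M_y|^2)/35$. For a right-handed electron this is at most
$\frac{24}{35}(t_1^2+t_2^2)|H_R|^2$. Using also $4u_1u_2\le(u_1+u_2)^2$, we find
\begin{equation}
{\rm Var}\,T\le\tfrac{4}{35}K\,\mathbb E\Big[h^2\Big\{(1+P)\big(2u_1u_2+\tfrac34(u_1-u_2)^2\big)
+\tfrac32(1-P)\frac{N_R}{N}(t_1^2+t_2^2)\Big\}\Big].
\label{var}
\end{equation}

Now take $h=N$. The weight in (\ref{T}) is then bounded, and it cancels every
soft and collinear pole of the SM amplitude. Equations (\ref{mean}) and
(\ref{var}) involve only four polynomial moments:
\begin{align}
S_1&=\mathbb E[Nu_1u_2], & S_3&=\mathbb E[N^2(u_1-u_2)^2],\nonumber\\
S_2&=\mathbb E[N^2u_1u_2], & S_4&=\mathbb E[N\zeta\bar c\,(t_1^2+t_2^2)].
\end{align}
Insert (\ref{inv}) and (\ref{ND}). The $\phi$ average removes odd powers of $r$
and sends $r^2\to2\zeta wc\bar c$ and $r^4\to6(\zeta wc\bar c)^2$. Next use
$\mathbb E[c^i\bar c^j]=i!\,j!/(i+j+1)!$ and
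$\mathbb E[\zeta^n]=2/[(n+1)(n+2)]$. This leaves
\begin{align}
S_1&=\int_0^1\!dy\,\frac{\eta^2(5y^2+15\bar y^2+23w)-30\eta w+w(30y^2+10\bar y^2+55w)}{360},\nonumber\\
S_2&=\int_0^1\!dy\,\Big[\frac{\eta^4(2y^2+12\bar y^2+13w)}{600}
-\frac{4\eta^3w(2y+3\bar y)}{225}+\frac{\eta^2w(5+7w)}{150}\nonumber\\
&\hspace{5em}-\frac{\eta w^2(3y+2\bar y)}{30}+\frac{w^2(24y^2+4\bar y^2+33w)}{360}\Big],\nonumber\\
S_3&=\int_0^1\!dy\,\Big[\frac{\eta^4(y^2+6\bar y^2-3w)}{900}
+\frac{\eta^2w(3-10w)}{150}+\frac{w^2(6y^2+\bar y^2-3w)}{60}\Big],\nonumber\\
S_4&=\int_0^1\!dy\,\Big[\frac{\eta^2(42y^2+7\bar y^2+36w)}{900}
+\frac{4\eta w(3y+2\bar y)}{225}+\frac{w(39+2w)}{1800}\Big].
\end{align}
At the physical $\delta$,
\begin{equation}
(S_1,S_2,S_3,S_4)=(10.907,\ 1.4019,\ 0.8895,\ 8.595)\times10^{-3}.
\end{equation}
As a check, $\delta=\frac12$ gives $N=yt_1$, and the moments can then be found
independently by averaging over the beam direction at fixed final state. Both
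routes give $(11.065,\,1.906,\,1.262,\,19.093)\times10^{-3}$.

Combining (\ref{mean}) and (\ref{var}) gives our main result:
\begin{equation}
\boxed{\ \chi^2\ \ge\ C(P)\,\frac{\alpha_W^3}{24}\,\frac{\Lu\,s^2}{M_W^2M_{W'}^4}\ }
\label{main}
\end{equation}
where
\begin{equation}
C(P)=\frac{\frac75(1+P)^2S_1^2}{(1+P)(2S_2+\frac34S_3)+6(1-P)\delta^2S_4}
=\frac{(1+P)^2}{27.84+13.84P}.
\end{equation}
We follow \cite{PRD} in requiring $\chi^2\ge2.69$ for a one-sided 95\% C.L.
With $C(0)=0.0359$ and $1~{\rm fb}^{-1}=3.894\times10^5~{\rm TeV}^2$,
unpolarized beams reach
\begin{equation}
M_{W'}=6.0\,\sqrt s\,\left(\frac{\Lu}{1~{\rm ab}^{-1}}\right)^{1/4}.
\label{reach}
\end{equation}

At $P=1$ a better choice is $h=1$, approached through the bounded weights with
$h=\min(1,N/N_0)$ as $N_0\to0$. From (\ref{inv}), $\mathbb E[u_1u_2]=\frac18$ and
$\mathbb E[(u_1-u_2)^2]=\frac1{12}$. Hence
$C=\frac{14}5\cdot\frac1{64}\big/\frac5{16}=0.14$. If such a beam receives half
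of $\Lu$, as in \cite{GKKL}, the coefficient in (\ref{reach}) becomes 7.1.

No other weight does much better. By the Cauchy--Schwarz inequality, any weight
applied to (\ref{dens}) has $\chi^2$ at most $K(1+P)$ times the average of
$(\Delta\rho_L)^2/\rho_L$. We have $\rho_L\ge\frac32\M_x^2(1-n_x^2)$, and
$n_x^2n_z^2/(1-n_x^2)$ averages to $\frac16$. It follows that $C\le(1+P)/8$. The
scaling in (\ref{main}) is therefore sharp for this measurement. The mass reach
could rise by at most 37\% at $P=0$ and 16\% at $P=1$.

{\em A ceiling for single photons.} Consider any sum over events with weight
$f$. Its first-order shift is proportional to
$2\int f\,{\rm Re}(\M_{\rm SM}^*\M_{W'})$, and its variance to
$\int f^2|\M_{\rm SM}|^2$. Cauchy--Schwarz gives
\begin{equation}
\chi^2\le4\Lu\,\sigma_{W'},
\label{CS}
\end{equation}
where $\sigma_{W'}$ is the cross section from the $W'$ diagrams alone. A binned
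$\chi^2$ is included, since $f$ can be the relative deviation in each bin.
Backgrounds and systematic errors only lower the significance.

For $\nu\bar\nu\gamma$, the contact limit of Eq.~(12) of \cite{PRD} gives the
spin-averaged squared $W'$ amplitude
$(4\pi)^3\alpha\alpha_W^2s'(u_1^2+u_2^2)/(2k_1k_2M_{W'}^4)$, with
$k_i=2p_i\cdot p_\gamma$. Averaging over the neutrino direction replaces $u_i^2$
by $(s-k_i)^2/3$. With $x=2E_\gamma/\sqrt s=(k_1+k_2)/s$,
\begin{equation}
d\sigma_{W'}=\frac{\alpha\alpha_W^2s}{12M_{W'}^4}\,(1-x)
\sum_{i=1,2}\Big(1-\frac{k_i}{s}\Big)^2\,\frac{dx}{x}\,\frac{d\theta_\gamma}{\sin\theta_\gamma}.
\end{equation}
The sum is at most $1+(1-x)^2$. The acceptance and Bhabha-veto cuts of
\cite{PRD} imply $10^\circ<\theta_\gamma<170^\circ$ and $x>0.0487$. The angular
integral is then below 4.88 and the $x$ integral below 3.41, so
\begin{equation}
\chi^2_\gamma\le5.6\,\alpha\alpha_W^2\,\frac{\Lu s}{M_{W'}^4}.
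\label{photon}
\end{equation}
For unpolarized beams, (\ref{main}) exceeds this once $\sqrt s>2.4$~TeV. Above
that energy, no single-photon analysis within these cuts can match
(\ref{reach}) at this order.

{\em A ceiling for neutrino partons.} For a neutrino on an unpolarized
antilepton, $W'$ exchange alone gives
$\hat\sigma=\pi\alpha_W^2\hat s/(6M_{W'}^4)$ per final flavor. Let $X_\nu$ be the
fraction of the beam momentum carried by neutrinos. For our four channels,
(\ref{CS}) becomes
\begin{equation}
\chi^2_\nu\le\frac{8\pi}{3}\,\alpha_W^2X_\nu\,\frac{\Lu s}{M_{W'}^4}.
\label{parton}
\end{equation}
At 10~TeV, (\ref{main}) exceeds this for any parton density with $X_\nu<0.09$.
The first-order splitting function, with its logarithm extended over the whole
kinematic range, gives
\begin{equation}
X_\nu\simeq\frac{\alpha_W}{8\pi}\int_0^{1-M_W/\sqrt s}\!\!d\zeta\,
\frac{\zeta(1+\zeta^2)}{\bar\zeta}\ln\frac{s\bar\zeta^2}{M_W^2\zeta}
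\simeq\frac{\alpha_W}{8\pi}\Big(\frac{\Lambda^2}2-\frac{17\Lambda}6+7.65\Big),
\end{equation}
where $\Lambda=\ln(s/M_W^2)$. At 10~TeV this is 0.036. With 10~ab$^{-1}$ the
ceiling is then 84~TeV, or 93~TeV if the third lepton flavor is added, against
107~TeV from (\ref{reach}). These ceilings are our own evaluation of the method
and are not taken from \cite{Big}, which uses resummed densities.

Below about 5~TeV the ceiling (\ref{parton}) lies above (\ref{main}), and we do
not claim that $T$ alone beats the charged-current rate there. At leading power,
however, $T$ is uncorrelated with every observable that ignores the $W$ decay.
Its $\chi^2$ therefore adds to that of a rate analysis.

\begin{table}[t]
\centering
\caption{Statistical 95\% C.L.\ limits on the SSM $W'$ mass, in TeV. The photon
ceiling is (\ref{photon}). The last two columns follow from (\ref{main}); the
polarized one uses $C=0.14$ and half the luminosity.}
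\label{tab}
\medskip
\begin{tabular}{cc|cc|cc}
\hline
$\sqrt s$ & $\Lu$ & \multicolumn{2}{c|}{Single photon} & \multicolumn{2}{c}{This work}\\
(TeV) & (fb$^{-1}$) & Published & Ceiling & Unpolarized & 100\% left\\
\hline
1   & 200   & 4.55 \cite{GKKL}      & 6.2 & 4.0 & 4.7\\
1.5 & 200   & 5.2 \cite{GKKL}       & 7.6 & 6.0 & 7.1\\
1.5 & 500   & 6.0 \cite{PRD,Review} & 9.5 & 7.6 & 8.9\\
3   & 5000  & --                    & 24  & 27  & 32\\
10  & 10000 & --                    & 52  & 107 & 126\\
\hline
\end{tabular}
\end{table}

{\em Numerical limits.} Table~\ref{tab} evaluates these formulas; no simulation
is involved. The unpolarized limit overtakes the published photon limits between
1 and 1.5~TeV.

If the $W'$ also has SM couplings to quarks, the $\ell\nu$ pair can be replaced
by $u\bar d$ or $c\bar s$, with $W\to e\nu,\mu\nu$. The change of hypercharge
sends $\delta\to-\delta/3$, which gives $C(0)=0.055$. The channel factor in $K$
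is again $12\cdot\frac29=\frac83$. Adding these events raises the coefficient in
(\ref{reach}) to 7.6. At 1.5~TeV with 500~fb$^{-1}$ the reach becomes 9.5~TeV,
compared with 7.2~TeV from $e\gamma$ collisions.

\section*{SUMMARY AND OUTLOOK}

The polarization of a radiated $W$ gives a $\chi^2$ for a sequential $W'$ that
grows with one more power of $s$ than in the photon and neutrino-parton
searches. Its reach exceeds the published single-photon limits at 1.5~TeV, the
single-photon ceiling above 2.4~TeV, and the neutrino-parton ceiling at 10~TeV.
It does not improve the limits in the un-unified or left-right models.

These are tree-level statistical sensitivities for an ideal detector. We have
dropped terms of relative order $s/M_{W'}^2$ and $M_W^2/s$, the latter multiplied
by logarithms, and have not computed their coefficients. The entries at 1 and
1.5~TeV are therefore the least precise. Electroweak corrections, which are large
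at 10~TeV, are omitted, as are beam spectra, reducible backgrounds and angular
cuts. The integrands $S_i$ have no forward singularity, so the sensitivity does
not rely on particles near the beam. A uniform efficiency enters through its
fourth root; losing all $\tau$ events would cost 16\% in mass.

The SM mean of $T$ is suppressed by $M_W/\sqrt s$ and must be subtracted. A
fractional error $\varepsilon$ in it imitates
$s/M_{W'}^2\sim\varepsilon M_W^2/s$, whereas the same error in a rate imitates
$s/M_{W'}^2\gtrsim\varepsilon$. Normalization errors thus matter much less here.
The main experimental requirement is an unbiased measurement of the two subjets
of a boosted $W$, which calls for a detector study.

\end{document}
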